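\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\BPos}{\mathbf{BPos}}
\newcommand{\OMP}{\mathbf{OMP}}
\newcommand{\EA}{\mathbf{EA}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\RO}{RO}
\DeclareMathOperator{\card}{card}

\begin{document}
\title[Infinitary Kalmbach monads]{Monotone $\kappa$-complete effect algebras are the algebras for an infinitary Kalmbach monad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every infinite regular cardinal $\kappa$, we construct the free monotone
$\kappa$-complete orthomodular poset over a bounded poset, and we prove that the algebras for the
resulting monad are the monotone $\kappa$-complete effect algebras. In the
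$\sigma$-complete case, the free object is a Dynkin system of sets. This set
representation fails for all larger cardinals, and without a cardinal bound
the monad does not exist. As an application, every spectral resolution in a
monotone $\sigma$-complete effect algebra comes from an observable.
\end{abstract}

\maketitle

\section{Introduction}

Our starting point is a theorem of Jen\v ca \cite{Jen15}.

\begin{theorem}\label{thm:jenca}
Let $T$ be the monad induced by the forgetful functor from orthomodular posets to
bounded posets and its left adjoint. The category of $T$-algebras is isomorphic to the
category of effect algebras.
\end{theorem}

The left adjoint in question is the {\em Kalmbach extension} $K$. It was introduced for
lattices by Kalmbach \cite{Kal} and carried over to posets by Mayet and Navara \cite{MayNav};
its universal property is due to Harding \cite{Har04}. Theorem~\ref{thm:jenca} says two things:
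effect algebras are monadic over bounded posets, and the free effect algebra over a
bounded poset is orthomodular.

The first statement has since been extended to pseudo effect algebras by Jen\v ca \cite{Jen20},
and to monotone $\sigma$-complete effect algebras by van de Wetering \cite{Wet}; see also
\cite{Lac} for free $\sigma$-completions of effect algebras. Van de Wetering obtains his monad from
the adjoint functor theorem and leaves its description open. His result therefore does not tell us whether
the monad comes from orthomodular posets. There is a difficulty already for chains:
Dvure\v censkij \cite{Dvu} asked whether every spectral resolution in a
monotone $\sigma$-complete effect algebra extends to a measure on the Borel sets. This is known
under additional hypotheses, such as the Riesz decomposition property \cite{DvuKuk,Dvu}.

In this paper we prove both parts of Theorem~\ref{thm:jenca} for effect algebras and orthomodular posets
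in which chains of fewer than $\kappa$ elements have joins, for every infinite regular cardinal $\kappa$
(Theorem~\ref{thm:main}). The case $\kappa=\aleph_0$ is Theorem~\ref{thm:jenca}.
For $\kappa=\aleph_1$ we obtain a description of van de Wetering's monad: it takes a bounded poset $P$ to the Dynkin system
generated by the sets $\{\xi:\xi(p)=1\}$ of two-valued morphisms $\xi$ on $P$
(Theorem~\ref{thm:sigma}). We also answer Dvure\v censkij's question in the affirmative
(Corollary~\ref{cor:obs}). These results have the largest possible range: the representation by sets fails for every
$\kappa>\aleph_1$, and if all chains are required to have joins, there is no left adjoint
(Theorem~\ref{thm:limits}). The main tool is a dilation theorem (Theorem~\ref{thm:dilation}), which
holds even without a cardinal bound.

The idea of pasting together Boolean algebras generated by chains is Kalmbach's. Complete
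orthomodular lattices derived from her construction were studied by Harding \cite{Har91} and by Harding and Kornell
\cite{HarKor}, and a representation of the finitary Kalmbach extension by sets appears in \cite{Har04}.

\section{Preliminaries}

For category theory we refer to \cite{Mac}, for Boolean algebras to \cite{Kop,Sik}, and for effect
algebras to \cite{DvuPul}.

Throughout, $\kappa$ is an infinite regular cardinal or the symbol $\infty$. A set is {\em small} if
it has fewer than $\kappa$ elements; for $\kappa=\infty$, every set is small. Chains are nonempty.
Singular cardinals would give nothing new: if $\lambda$ is singular, every chain of
cardinality $\lambda$ has cofinal and coinitial subsets of smaller cardinality, so $\lambda$ can be replaced by $\lambda^+$.

\subsection{Bounded posets}

We write $\BPos$ for the category of posets with bounds $0,1$ and isotone maps preserving the bounds.
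A bounded poset $Q$ is {\em monotone $\kappa$-complete} if each of its small chains has a join and a meet.
A $\BPos$-morphism with such a domain is {\em normal} if it preserves these joins and meets.
Thus monotone $\aleph_1$-complete means monotone $\sigma$-complete.

Let $Q$ be monotone $\kappa$-complete. We call a chain in $Q$ {\em short} if each of its nonempty subsets
has a small cofinal subset and a small coinitial subset. All nonempty subsets of a short chain have joins and meets in $Q$,
and normal maps preserve them. A {\em closed chain} is a short chain that contains $0$, $1$ and all these joins and meets.
By regularity, a chain that is the union of a small family of short chains is short.

\begin{lemma}\label{lem:closure}
Every short chain $U$ in $Q$ is contained in a closed chain.
\end{lemma}
\begin{proof}
We may assume $0,1\in U$. Let $C$ consist of the joins and meets of nonempty subsets of $U$. An element comparable with all
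members of a set is comparable with its join and its meet. Using this twice, we see that $C$ is a chain.

Let $S\subseteq C$ be nonempty and without a greatest element. Given $s\in S$, choose $s<s_1<s_2$ in $S$. As $s_1$ is a join or a
meet of elements of $U$, there is $u\in U$ with $s\leq u\leq s_2$. Hence $S$ and
$U_0=\{u\in U:u\leq s\text{ for some }s\in S\}$ are cofinal in each other. So $S$ has a small cofinal subset and
$\bigvee S=\bigvee U_0\in C$. Meets are treated dually.
\end{proof}

For a closed chain $C$ and $q\in Q$, let $q^C$ be the least element of $C$ above $q$, and let $q_C$ be the greatest element of
$C$ below $q$. The map $q\mapsto q^C$ preserves joins of small chains: for such a chain $S$, the element $\bigvee_{s\in S}s^C$ belongs to
$C$ and lies between $\bigvee S$ and $(\bigvee S)^C$. Dually, $q\mapsto q_C$ preserves meets of small chains.

\subsection{Effect algebras and D-posets}

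An {\em effect algebra} \cite{FouBen} is a set $E$ with constants $0,1$ and a commutative and associative partial operation
$\oplus$, such that every $a$ has exactly one $a'$ with $a\oplus a'=1$, and $a\oplus 1$ exists only for $a=0$. Morphisms preserve $1$ and all
existing sums. If $a\oplus c=b$, we write $a\leq b$ and $c=b\ominus a$. This makes $E$ a {\em D-poset} \cite{KopCho}, that is, a bounded poset
with an operation $b\ominus a$, defined exactly for $a\leq b$, such that whenever $a\leq b\leq c$,
\begin{gather}
b\ominus a\leq b,\qquad b\ominus(b\ominus a)=a,\label{eq:D1}\\
c\ominus b\leq c\ominus a,\qquad (c\ominus a)\ominus(c\ominus b)=b\ominus a.\label{eq:D2}
\end{gather}
Conversely, every D-poset comes from a unique effect algebra, and the morphisms of effect algebras are the $\BPos$-morphisms that preserve
$\ominus$.

Let $\EA_\kappa$ be the category of monotone $\kappa$-complete effect algebras and normal morphisms. Since $a\mapsto a'$ reverses the order,
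it suffices to check completeness and normality for joins. By \cite{JenPul}, the objects of $\EA_\kappa$ are also
the effect algebras in which every small orthogonal family has a sum; in particular, those of $\EA_\infty$ are the orthocomplete ones.

Let $(a_s)$ and $(b_s)$ be isotone families in an object of $\EA_\kappa$, indexed by the same small chain, with joins $a$ and $b$.
If all the sums $a_s\oplus b_s$ exist, then
\begin{equation}\label{eq:cont}
a\oplus b=\bigvee_s(a_s\oplus b_s).
\end{equation}
Indeed, if $u$ is an upper bound of these sums, then $a_s\leq u\ominus b_t$ for all $s,t$. Hence $a\leq u\ominus b_t$, so
$b_t\leq u\ominus a$ for all $t$, and $b\leq u\ominus a$. This means that $a\oplus b$ exists and is below $u$.

\subsection{Boolean algebras}

A Boolean algebra is an effect algebra in which $\oplus$ is the join of disjoint elements. We write $y\setminus x=y\wedge x'$.
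By induction on cardinality, a monotone $\kappa$-complete Boolean algebra has all small joins, and normal Boolean homomorphisms preserve them.
We call such an algebra {\em $\kappa$-complete}. We write $\langle X\rangle$ for the least subalgebra that contains $X$ and is closed under small joins.
By regularity, every element of $\langle X\rangle$ belongs to $\langle X_0\rangle$ for some small $X_0\subseteq X$.

We need two standard constructions \cite{Kop}. First, the coprojections $\iota_1,\iota_2$ into the free product of two Boolean algebras
preserve all existing joins, and $\iota_1(x)\wedge\iota_2(y)\neq 0$ for nonzero $x,y$.

Second, the down-sets of a poset $R$ form a topology, whose regular open sets form a complete Boolean algebra $\RO(R)$. For a down-set $O$, let $[O]$ be the
interior of its closure. Then $[O_1]\wedge[O_2]=[O_1\cap O_2]$, and $[O]=0$ only for $O=\emptyset$. Moreover, $[O]\leq\bigvee_i[O_i]$ if and only if
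every element of $O$ is above an element of some $O_i$.

\subsection{Orthomodular posets and Dynkin systems}

We regard orthomodular posets as the effect algebras in which every existing sum $a\oplus b$ is the join of $a$ and $b$.
The monotone $\kappa$-complete ones form a full subcategory $\OMP_\kappa$ of $\EA_\kappa$.

A {\em Dynkin system} in a $\kappa$-complete Boolean algebra is a subset that contains $1$, contains $y\setminus x$ whenever it contains
$x\leq y$, and is closed under joins of small chains. It is closed under complements and under joins of disjoint pairs, so it is an object of
$\OMP_\kappa$. For $\kappa=\aleph_1$ and a power set algebra, this is the usual notion from measure theory. We write $D(X)$ for the Dynkin system generated by $X$.
Part (b) of the next lemma is the classical $\pi$-$\lambda$ argument.

\begin{lemma}\label{lem:dynkin}~
\begin{enumerate}
\item[(a)] Two $\EA_\kappa$-morphisms $D(X)\to E$ that agree on $X$ are equal.
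\item[(b)] If $X$ is a chain, then $D(X)=\langle X\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The set on which they agree is a Dynkin system.

(b) For $y\in D(X)$, the set $\{x\in D(X):x\wedge y\in D(X)\}$ is a Dynkin system. If $y\in X$, it contains $X$ and so equals $D(X)$. By symmetry, it then contains $X$ for
every $y\in D(X)$. Thus $D(X)$ is a Boolean subalgebra. Being closed under joins of small chains, it is closed under small joins.
\end{proof}

\subsection{$\kappa$-Kalmbach construction}

For $\kappa\neq\infty$, the $\kappa$-complete Boolean algebras form an equational class with a set of operations, so they can be presented by
generators and relations.

\begin{definition}
Let $\kappa\neq\infty$ and let $P$ be a bounded poset. Let $F_\kappa(P)$ be the $\kappa$-complete Boolean algebra with generators $\hat p$, for $p\in P$, and relations
$\hat 0=0$, $\hat 1=1$ and $\hat p\leq\hat q$ for $p\leq q$. The {\em $\kappa$-Kalmbach extension} of $P$ is the Dynkin system
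$$
K_\kappa(P)=D(\{\hat p:p\in P\})\subseteq F_\kappa(P).
$$
We write $\eta_P:P\to K_\kappa(P)$ for the map $p\mapsto\hat p$.
\end{definition}

A $\BPos$-morphism $f:P\to Q$ induces a normal homomorphism $F_\kappa(P)\to F_\kappa(Q)$, which restricts to a map $K_\kappa(f):K_\kappa(P)\to K_\kappa(Q)$.
In this way we get a functor $K_\kappa:\BPos\to\OMP_\kappa$.

For a bounded chain $C$, the algebra $F_{\aleph_0}(C)$ is the interval algebra of $C$. If $C$ is a chain in an effect algebra $E$ and $0,1\in C$, there is a morphism
of effect algebras
\begin{equation}\label{eq:mC}
m_C:F_{\aleph_0}(C)\to E,\qquad m_C(\hat c)=c.
\end{equation}
On the subalgebra generated by $0=c_0<\dots<c_n=1$, it sends the atom $\hat c_i\setminus\hat c_{i-1}$ to $c_i\ominus c_{i-1}$ and is extended additively.
These definitions are compatible under refinement. The map $m_C$ is a restriction of the structure map used in \cite{Jen15}.

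\section{Dilations}

In this section $E$ is an object of $\EA_\kappa$, and $\kappa=\infty$ is allowed. We shall represent $E$ as a quotient of a Dynkin system in such a way that
the quotient map has a normal section. We first handle a single chain of $E$. Then we show that the solutions for different chains can be pasted together.

Call a morphism $m$ of effect algebras {\em faithful} if $m(x)=0$ implies $x=0$. A faithful morphism is strictly increasing.
The basic step in the following proof resembles the extension of a measure to one new set by \L o\'s and Marczewski \cite{LosMar}.

\begin{lemma}\label{lem:measure}
Let $B$ be a Boolean algebra and $m:B\to E$ a morphism of effect algebras. There are a $\kappa$-complete Boolean algebra $A$, a Boolean homomorphism
$i:B\to A$ and a faithful normal morphism $\bar m:A\to E$ with $\bar m\circ i=m$.
\end{lemma}
\begin{proof}
Assume first that $\kappa\neq\infty$. The kernel of $m$ is an ideal, and $m$ induces a faithful morphism on the quotient. So we may assume that $m$ is faithful.
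By an {\em extension} of $(B,m)$ we mean a Boolean algebra containing $B$ as a subalgebra, together with a faithful morphism to $E$ that extends $m$.

Let $S\subseteq B$ be a small chain. Call $d$ a {\em limit} of $S$ if $d$ is an upper bound of $S$ and $m(d)=\bigvee m(S)$. A limit remains a limit in every
extension. It is also the join of $S$: if $u$ is another upper bound, then $m(d\wedge u)\geq\bigvee m(S)=m(d)$, so $d\wedge u=d$ by faithfulness.

We claim that $S$ has a limit in some extension. For $b\in B$, put
$$
m_1(b)=\bigvee_{s\in S}m(b\wedge s),\qquad m_2(b)=m(b)\ominus m_1(b).
$$
By \eqref{eq:cont}, $m_1$ is additive on disjoint pairs. By cancellation, so is $m_2$. In particular, both maps are isotone. Since $m_1(1)\oplus m_2(1)=1$, the rule
$$
n(b,c)=m_1(b)\oplus m_2(c)
$$
defines a morphism $n:B\times B\to E$, and $n(b,b)=m(b)$. As $m$ is faithful, the diagonal embeds $B$ into $(B\times B)/\ker n$, which is thus an extension. Let $d$ be the class of $(1,0)$.
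For $s\in S$ we have $n(0,s)=m_2(s)=0$, so $s\leq d$. Moreover, $n(1,0)=\bigvee m(S)$. This proves the claim.

Well-order the small chains of $B$ and apply the claim to each of them in turn, taking unions at limit stages. We obtain an extension $B^+$ in which all small chains of $B$ have limits.
Put $B_0=B$ and $B_{\alpha+1}=B_\alpha^+$, again take unions at limit ordinals, and let $A=\bigcup_{\alpha<\kappa}B_\alpha$, with its morphism $\bar m$. By regularity, every small chain of $A$ lies in
some $B_\alpha$ and hence has a limit in $A$. Therefore $A$ is $\kappa$-complete and $\bar m$ is normal.

For $\kappa=\infty$, apply the case just proved to an infinite regular cardinal $\lambda>\card(E)$. Since $\bar m$ is strictly increasing, every chain in $A$ has fewer than $\lambda$ elements.
So all chains in $A$ have joins, and $\bar m$ preserves them.
\end{proof}

The next lemma extends normal maps from two chains to the whole of $E$. Its proof uses the familiar method of forcing with finite conditions.

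\begin{lemma}\label{lem:forcing}
Let $C_1,C_2$ be closed chains in $E$, let $A$ be a Boolean algebra, and let $g_k:C_k\to A$ be normal maps for $k=1,2$. Suppose that $g_i(c)\leq g_k(d)$ whenever
$c\in C_i$, $d\in C_k$ and $c\leq d$. Then there are a complete Boolean algebra $V$, a Boolean embedding $j:A\to V$ preserving all existing joins, and a normal map $h:E\to V$
that agrees with $j\circ g_k$ on $C_k$ for $k=1,2$.
\end{lemma}
\begin{proof}
For $q\in E$, put
$$
\ell(q)=g_1(q_{C_1})\vee g_2(q_{C_2}),\qquad u(q)=g_1(q^{C_1})\wedge g_2(q^{C_2}).
$$
These maps are isotone, and $\ell\leq u$ by the hypothesis. On $C_k$ we have $g_k\leq\ell\leq u\leq g_k$, so both agree with $g_k$ there. Binary meets in a Boolean algebra distribute over existing joins, so $u$ preserves
joins of small chains. Dually, $\ell$ preserves meets of small chains.

A {\em condition} is a triple $(w,\Gamma,\Delta)$, where $0\neq w\in A$ and $\Gamma,\Delta$ are finite subsets of $E$ such that
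$$
\gamma\nleq\delta,\qquad w\leq u(\gamma),\qquad w\wedge\ell(\delta)=0\qquad(\gamma\in\Gamma,\ \delta\in\Delta).
$$
Order the set $R$ of conditions so that going down means decreasing $w$ and enlarging $\Gamma$ and $\Delta$. Let $V=\RO(R)$ and put
\begin{align*}
j(x)&=[\{(w,\Gamma,\Delta):w\leq x\}],\\
h(q)&=[\{(w,\Gamma,\Delta):q\in\Gamma\}],\\
\bar h(q)&=[\{(w,\Gamma,\Delta):q\in\Delta\}].
\end{align*}
The map $j$ preserves the bounds and binary meets. It preserves existing joins, because a nonzero $w\leq\bigvee x_i$ meets some $x_i$, and a condition remains a condition when $w$ is replaced by a smaller nonzero element.
It is injective, because $(x,\emptyset,\emptyset)$ is a condition for $x\neq0$.

Given a condition $(w,\Gamma,\Delta)$ and $q\in E$, we can pass to a smaller condition with $q\in\Gamma\cup\Delta$. If $q$ is above a member of $\Gamma$, add it to $\Gamma$. If it is below a member of $\Delta$, add it to $\Delta$.
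In the remaining case, take $(w\wedge u(q),\Gamma\cup\{q\},\Delta)$ if $w\wedge u(q)\neq0$, and $(w,\Gamma,\Delta\cup\{q\})$ otherwise. Hence $h(q)\vee\bar h(q)=1$.
For $q\leq r$, the definition of a condition gives $h(q)\wedge\bar h(r)=0$. So $\bar h(q)=h(q)'$ and $h$ is isotone. The same definition gives $h(q)\leq j(u(q))$ and $\bar h(q)\wedge j(\ell(q))=0$. Therefore
$$
j\circ\ell\leq h\leq j\circ u.
$$
It follows that $h$ agrees with $j\circ g_k$ on $C_k$. In particular, it preserves $0$ and $1$.

Let $q=\bigvee S$ for a small chain $S$, and let $(w,\Gamma,\Delta)$ be a condition with $q\in\Gamma$. For each $\delta\in\Delta$, some $s\in S$ satisfies $s\nleq\delta$. Since
$w\leq u(q)=\bigvee u(S)$, some $s\in S$ satisfies $w\wedge u(s)\neq0$. These finitely many properties pass to larger elements of $S$, so a single $s$ has them all. Then
$(w\wedge u(s),\Gamma\cup\{s\},\Delta)$ is a condition. This proves $h(q)\leq\bigvee h(S)$.

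Finally, let $q=\bigwedge S$ and $q\in\Delta$. In the same way we find $s\in S$ with $\gamma\nleq s$ for all $\gamma\in\Gamma$ and $w\nleq\ell(s)$. Then
$(w\setminus\ell(s),\Gamma,\Delta\cup\{s\})$ is a condition, so $\bar h(q)\leq\bigvee\bar h(S)$. Thus $h$ is normal.
\end{proof}

Let $C_1,C_2$ be closed chains and let $a_k<b_k$ in $C_k$. We say that the pairs $(a_1,b_1)$ and $(a_2,b_2)$ are {\em independent}, with respect to these chains, if there are no $c\in C_i$ and $d\in C_k$ with $i\neq k$ and
$$
a_i<c\leq d<b_k.
$$

\begin{lemma}\label{lem:ambient}
There are a complete Boolean algebra $W$ and a normal map $e:E\to W$ with the following properties, where we write $B(C)=\langle e(C)\rangle$ and $[a,b)=e(b)\setminus e(a)$.
\begin{enumerate}
\item[(a)] For every closed chain $C$, there is a unique normal morphism of effect algebras $\rho_C:B(C)\to E$ such that $\rho_C(e(c))=c$ for all $c\in C$.
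\item[(b)] Let $(a_1,b_1)$ and $(a_2,b_2)$ be independent with respect to $C_1,C_2$. If $x_k\in B(C_k)$ and $0\neq x_k\leq[a_k,b_k)$ for $k=1,2$, then $x_1\wedge x_2\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By a {\em model} we mean a normal map $h:E\to V_h$ to a complete Boolean algebra. We use two ways of producing models.

First, let $C$ be a closed chain. Apply Lemma~\ref{lem:measure} to the morphism $m_C$ from \eqref{eq:mC}, and put $g(c)=i(\hat c)$. Then $g:C\to A$ satisfies $\bar m(g(c))=c$.
For a small chain $S\subseteq C$, the elements $\bigvee g(S)\leq g(\bigvee S)$ have the same image under $\bar m$, so they are equal. The same holds for meets, so $g$ is normal.
Lemma~\ref{lem:forcing}, with $C_1=C_2=C$ and $g_1=g_2=g$, gives a model $h_C$ that agrees with $j\circ g$ on $C$.

Second, let $h_1,h_2$ be models, and let $(a_1,b_1)$ and $(a_2,b_2)$ be independent with respect to $C_1,C_2$. Suppose that the elements $w_k=h_k(b_k)\setminus h_k(a_k)$ are nonzero.
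Form the free product of the relative algebras $\{x\in V_{h_k}:x\leq w_k\}$, and define Boolean homomorphisms $\pi_k$ from $V_{h_k}$ to this free product by $\pi_k(x)=\iota_k(x\wedge w_k)$.
They preserve all joins. The restriction $g_k$ of $\pi_k\circ h_k$ to $C_k$ is normal. It takes the value $0$ on elements below $a_k$ and the value $1$ on elements above $b_k$. By independence, $g_1$ and $g_2$ satisfy the hypothesis of
Lemma~\ref{lem:forcing}. We obtain a model $h$ and an embedding $j$ such that
\begin{equation}\label{eq:amalgam}
h(c)=j(\pi_k(h_k(c)))\qquad(c\in C_k,\ k=1,2).
\end{equation}
We call $h$ the {\em amalgam} of these data.

Start with one model $h_C$ for each closed chain $C$, add all amalgams of the models obtained so far, and repeat this countably many times. The union is a set $M$ of models closed under amalgams. Put
$$
W=\prod_{h\in M}V_h,\qquad e(q)=(h(q))_{h\in M}.
$$
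Clearly $e$ is normal. Let $\pr_h$ denote the projections.

(a) Use the notation of the first construction. The subalgebra $j(A)$ of $V_{h_C}$ is closed under small joins and contains $h_C(C)$, so it contains $\pr_{h_C}(B(C))$. Put
$\rho_C=\bar m\circ j^{-1}\circ\pr_{h_C}$. Uniqueness follows from Lemma~\ref{lem:dynkin}.

(b) Choose $h_k\in M$ such that $y_k=\pr_{h_k}(x_k)$ is nonzero. Then $y_k\leq w_k$, so the corresponding amalgam $h$ is defined and belongs to $M$. The Boolean homomorphisms $\pr_h$ and $j\circ\pi_k\circ\pr_{h_k}$ preserve all joins.
By \eqref{eq:amalgam} they agree on $e(C_k)$, hence on $B(C_k)$. Therefore
$$
\pr_h(x_1\wedge x_2)=j\bigl(\iota_1(y_1)\wedge\iota_2(y_2)\bigr)\neq0.\qedhere
$$
\end{proof}

Fix $W$ and $e$ as in Lemma~\ref{lem:ambient}. For $a<b$ in a closed chain $C$ we have $\rho_C([a,b))=b\ominus a\neq 0$, so $[a,b)\neq0$.
Say that $x\in W$ is {\em constant on} $[a,b)$ if $[a,b)\leq x$ or $[a,b)\leq x'$.

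An element of the finitary Kalmbach extension is described by the endpoints of its intervals. The following notion takes the place of these endpoints.

\begin{definition}
Let $C$ be a closed chain and $x\in B(C)$. The {\em boundary} $\partial_Cx$ is the set of all $c\in C$ for which there are no $a<c<b$ in $C$ such that $x$ is constant on $[a,b)$.
\end{definition}

\begin{lemma}\label{lem:boundary}
The boundary $S=\partial_Cx$ is a closed chain, and $x\in B(S)$.
\end{lemma}
\begin{proof}
Clearly $S$ is short and contains $0,1$. If $x$ is constant on $[a,b)$, where $a,b\in C$, then no element of $S$ lies strictly between $a$ and $b$. Hence an element of $C\setminus S$ cannot be a join or a meet of elements of $S$, and $S$ is closed.

We claim that $x$ is constant on $[s,t)$ whenever $s<t$ are consecutive elements of $S$. If they are consecutive in $C$, then all elements of $e(C)$ are constant on $[s,t)$.
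This property is preserved by complements and joins, so it holds for $x$.

Otherwise, choose $c\in C$ with $s<c<t$. There are $a<c<b$ in $C$ such that $x$ is constant on $[a,b)$. Since $x$ and $x'$ have the same boundary, we may assume that $[a,b)\leq x$. Put
$$
r=\bigvee\{d\in C:c<d\text{ and }[c,d)\leq x\}.
$$
Then $r\in C$ and $c<r$. By normality of $e$, we have $[c,r)\leq x$. Suppose that $r<t$. Then $r\notin S$, so $x$ is constant on $[a_0,b_0)$ for some $a_0<r<b_0$ in $C$.
The nonzero element $[\max(a_0,c),r)$ is below both $x$ and $[a_0,b_0)$, and therefore $[a_0,b_0)\leq x$. It follows that $[c,b_0)\leq x$, contrary to the definition of $r$. Thus $[c,t)\leq x$.
Dually, $[s,c)\leq x$, and the claim is proved.

Choose a small set $C_0\subseteq C$ with $x\in\langle e(C_0)\rangle$. For $c\in C_0\setminus S$, the elements $c_S<c^S$ are consecutive in $S$. Put
$$
z=\bigvee_{c\in C_0\setminus S}[c_S,c^S)\in B(S).
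$$
By the claim, $x\wedge z$ is the join of some of these intervals, so it belongs to $B(S)$. For every $c\in C_0$ we have $e(c)\setminus z=e(c_S)\setminus z\in B(S)$.
The set $\{y\in W:y\setminus z\in B(S)\}$ is a subalgebra closed under small joins, so it contains $x$. Hence $x=(x\wedge z)\vee(x\setminus z)\in B(S)$.
\end{proof}

\begin{lemma}\label{lem:comparable}
Let $C_1,C_2$ be closed chains and let $x_k\in B(C_k)$. If $x_1\leq x_2$, then $\partial_{C_1}x_1\cup\partial_{C_2}x_2$ is a chain.
\end{lemma}
\begin{proof}
Suppose that $c_1\in\partial_{C_1}x_1$ and $c_2\in\partial_{C_2}x_2$ are incomparable. Neither of them is $0$ or $1$.

If $c_1$ has an immediate predecessor in $C_1$, call it $a_1$ and put $p=c_1$. Otherwise $c_1$ is the join of the smaller elements of $C_1$, so one of them, say $a_1$, is not below $c_2$; in this case put $p=a_1$.
In both cases $p\nleq c_2$, and $p\leq c$ for all $c\in C_1$ with $a_1<c$. Applying the dual argument to $p\nleq c_2$, we find $b_2>c_2$ in $C_2$ and an element $q$ such that $p\nleq q$, and $d\leq q$ for all $d\in C_2$ with $d<b_2$.
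Consequently, there are no $c\in C_1$ and $d\in C_2$ with $a_1<c\leq d<b_2$.

Exchanging the indices, we obtain $a_2<c_2$ and $b_1>c_1$ such that $(a_1,b_1)$ and $(a_2,b_2)$ are independent. Since $c_k$ is a boundary point, $x_k$ is not constant on $[a_k,b_k)$. So the elements
$$
[a_1,b_1)\wedge x_1\in B(C_1),\qquad [a_2,b_2)\setminus x_2\in B(C_2)
$$
are nonzero. By Lemma~\ref{lem:ambient}(b), their meet is nonzero. This contradicts $x_1\leq x_2$.
\end{proof}

\begin{theorem}\label{thm:dilation}
Let $\kappa$ be an infinite regular cardinal or $\infty$, and let $E$ be an object of $\EA_\kappa$. There are a Dynkin system $L$ in a complete Boolean algebra, a normal map $e:E\to L$ and a normal morphism of effect algebras
$\rho:L\to E$ such that $\rho\circ e=\id_E$.
\end{theorem}
\begin{proof}
Let $L\subseteq W$ be the union of the algebras $B(C)$ over all closed chains $C$. It contains $e(E)$, since $\{0,a,1\}$ is a closed chain for every $a\in E$.

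Let $X\subseteq L$ be a small chain. For each $x\in X$, choose a closed chain $C_x$ with $x\in B(C_x)$. By Lemma~\ref{lem:comparable}, the union of the boundaries $\partial_{C_x}x$ is a chain.
It is short, so by Lemma~\ref{lem:closure} it lies in a closed chain $C$. By Lemma~\ref{lem:boundary}, $X\subseteq B(C)$. Thus every small chain of $L$, in particular every comparable pair, lies in a single $B(C)$.
It follows that $L$ is a Dynkin system.

Define $\rho(x)=\rho_C(x)$ for $x\in B(C)$. To see that this is well defined, note that $\rho_C$ extends $\rho_S$ for closed chains $S\subseteq C$, by uniqueness. Let $x\in B(C_1)\cap B(C_2)$ and put $S_k=\partial_{C_k}x$.
By Lemmas~\ref{lem:comparable} and~\ref{lem:closure}, $S_1\cup S_2$ lies in a closed chain $C$. By Lemma~\ref{lem:boundary}, $x\in B(S_1)\cap B(S_2)$, and so
$$
\rho_{C_1}(x)=\rho_{S_1}(x)=\rho_C(x)=\rho_{S_2}(x)=\rho_{C_2}(x).
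$$
Since each small chain of $L$ lies in a single $B(C)$, the map $\rho$ preserves the order, differences and joins of small chains. Clearly $\rho\circ e=\id_E$.
\end{proof}

\section{$\kappa$-Kalmbach monad}

An algebra for a monad $(T,\eta,\mu)$ on $\BPos$ is a bounded poset $A$ with a morphism $\alpha:T(A)\to A$ satisfying
\begin{equation}\label{eq:alg}
\alpha\circ\eta_A=\id_A,\qquad\alpha\circ\mu_A=\alpha\circ T(\alpha).
\end{equation}
Morphisms of algebras $(A,\alpha)\to(B,\beta)$ are the $\BPos$-morphisms $f$ with $f\circ\alpha=\beta\circ T(f)$. The resulting Eilenberg-Moore category is denoted by $\BPos^T$.

\begin{theorem}\label{thm:main}
Let $\kappa$ be an infinite regular cardinal.
\begin{enumerate}
\item[(a)] The functor $K_\kappa$, with unit $\eta$, is left adjoint to both forgetful functors $\OMP_\kappa\to\BPos$ and $\EA_\kappa\to\BPos$.
\item[(b)] Let $T$ be the monad induced by the adjunction between $\BPos$ and $\OMP_\kappa$. Then $\EA_\kappa$ is isomorphic to $\BPos^T$, by an isomorphism that preserves underlying posets and maps.
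\end{enumerate}
\end{theorem}
\begin{proof}
(a) Let $E$ be an object of $\EA_\kappa$ and let $f:P\to E$ be a $\BPos$-morphism. Take $L\subseteq W$, $e$ and $\rho$ from Theorem~\ref{thm:dilation}. There is a normal Boolean homomorphism $\phi:F_\kappa(P)\to W$ with $\phi(\hat p)=e(f(p))$.
The set $\phi^{-1}(L)$ is a Dynkin system containing all $\hat p$, so it contains $K_\kappa(P)$. Hence $\rho\circ\phi$ restricts to an $\EA_\kappa$-morphism $K_\kappa(P)\to E$ that takes $\hat p$ to $f(p)$.
By Lemma~\ref{lem:dynkin}(a), there is no other. This proves the statement for $\EA_\kappa$. It also proves it for $\OMP_\kappa$, which is a full subcategory containing $K_\kappa(P)$.

(b) By (a), both adjunctions induce the same monad $T$. So we have the comparison functor $G:\EA_\kappa\to\BPos^T$, given by $G(E)=(E,\epsilon_E)$ and $G(f)=f$. Here $\epsilon_E:K_\kappa(E)\to E$ is the unique $\EA_\kappa$-morphism with
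$\epsilon_E(\hat a)=a$. For $a\leq b$ and a small chain $S$ in $E$, we have
\begin{equation}\label{eq:recover}
b\ominus a=\epsilon_E(\hat b\setminus\hat a),\qquad\bigvee S=\epsilon_E\Bigl(\bigvee_{s\in S}\hat s\Bigr).
\end{equation}
Thus $G$ is injective on objects. It is clearly faithful. For every $\BPos$-morphism $f$, the map $T(f)$ takes $\hat a$ to $\widehat{f(a)}$ and preserves differences and joins of small chains. By \eqref{eq:recover}, every morphism of algebras
$G(E_1)\to G(E_2)$ therefore preserves differences and joins of small chains. So $G$ is full.

It remains to prove that every algebra $(A,\alpha)$ is of the form $G(E)$. For $x\in T(A)$, the generator $\hat x\in T^2(A)$ satisfies $\mu_A(\hat x)=x$ and $T(\alpha)(\hat x)=\widehat{\alpha(x)}$. Both $\mu_A$ and $T(\alpha)$ are $\EA_\kappa$-morphisms.

For $a\leq b$ in $A$, define $b\ominus a=\alpha(\hat b\setminus\hat a)$. If $x\leq y$ in $T(A)$, then the second equation of \eqref{eq:alg}, evaluated at $\hat y\setminus\hat x$, gives
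\begin{equation}\label{eq:diff}
\alpha(y\setminus x)=\alpha(y)\ominus\alpha(x).
\end{equation}
Let $a\leq b\leq c$ in $A$. The inequalities in \eqref{eq:D1} and \eqref{eq:D2} hold because $\alpha$ is isotone and $\alpha(\hat b)=b$. By \eqref{eq:diff},
\begin{gather*}
b\ominus(b\ominus a)=\alpha\bigl(\hat b\setminus(\hat b\setminus\hat a)\bigr)=\alpha(\hat a)=a,\\
(c\ominus a)\ominus(c\ominus b)=\alpha\bigl((\hat c\setminus\hat a)\setminus(\hat c\setminus\hat b)\bigr)=\alpha(\hat b\setminus\hat a)=b\ominus a.
\end{gather*}
So $A$ is a D-poset, hence an effect algebra, and $\alpha$ is a morphism of effect algebras.

Let $X$ be a small chain in $T(A)$. The element $\alpha(\bigvee X)$ is an upper bound of $\alpha(X)$. If $u$ is any upper bound of $\alpha(X)$, then evaluating \eqref{eq:alg} at $\bigvee_{x\in X}\hat x$ gives
$$
\alpha\Bigl(\bigvee X\Bigr)=\alpha\Bigl(\bigvee_{x\in X}\widehat{\alpha(x)}\Bigr)\leq\alpha(\hat u)=u.
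$$
Hence $\alpha(\bigvee X)=\bigvee\alpha(X)$. Every small chain $S\subseteq A$ has the form $\alpha(X)$, with $X=\eta_A(S)$. So $A$ is monotone $\kappa$-complete and $\alpha$ is normal. By the uniqueness of $\epsilon_A$, we conclude that $\alpha=\epsilon_A$.
\end{proof}

By uniqueness of adjoints, $K_{\aleph_0}$ is isomorphic to the Kalmbach extension $K$, and $K_{\aleph_1}$ is isomorphic to the left adjoint obtained in \cite{Wet}.

Theorem~\ref{thm:main} also holds over the category of monotone $\kappa$-complete bounded posets and normal maps, in place of $\BPos$. One adds to the presentation of $F_\kappa(P)$ the relations that make $p\mapsto\hat p$ normal.
The proof is then unchanged, because the map $e$ in Theorem~\ref{thm:dilation} is normal.

\subsection{The $\sigma$-complete case}

For a bounded poset $P$, let $\Omega(P)$ be the set of all $\BPos$-morphisms $P\to\{0,1\}$. For $p\in P$, put $U_p=\{\xi\in\Omega(P):\xi(p)=1\}$.

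\begin{theorem}\label{thm:sigma}
The assignment $\hat p\mapsto U_p$ extends to an isomorphism of $K_{\aleph_1}(P)$ onto the Dynkin system of subsets of $\Omega(P)$ generated by the sets $U_p$.
\end{theorem}
\begin{proof}
It suffices to show that the $\sigma$-algebra $\Sigma$ generated by the sets $U_p$ has the universal property of $F_{\aleph_1}(P)$. Let $f$ be a $\BPos$-morphism from $P$ to a Boolean $\sigma$-algebra $A$, and let $Y$ be the Stone space of $A$.
By the Loomis-Sikorski theorem \cite[\S 29]{Sik}, the isomorphism from the clopen subsets of $Y$ to $A$ extends to a $\sigma$-homomorphism $\pi$ on the $\sigma$-algebra that they generate.
The points of $Y$ are the homomorphisms $A\to\{0,1\}$, so composition with $f$ defines a map $\theta:Y\to\Omega(P)$. The set $\theta^{-1}(U_p)$ is the clopen set corresponding to $f(p)$.
Therefore $X\mapsto\pi(\theta^{-1}(X))$ is a $\sigma$-homomorphism $\Sigma\to A$ that takes $U_p$ to $f(p)$. It is unique, since the sets $U_p$ generate $\Sigma$.
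\end{proof}

A {\em spectral resolution} in a monotone $\sigma$-complete effect algebra $E$ is an isotone family $(a_t)_{t\in\mathbb R}$ with $\bigwedge_ta_t=0$, $\bigvee_ta_t=1$ and $a_t=\bigvee_{s<t}a_s$ for all $t$.
An {\em observable} is an $\EA_{\aleph_1}$-morphism from the Borel subsets of $\mathbb R$ to $E$.
Part (a) below is a theorem of Loomis-Sikorski type; for earlier ones, see \cite{Bin} for orthomodular posets and \cite{BCD} for effect algebras with the Riesz decomposition property.
Part (b) answers the question in \cite[Section 3]{Dvu}.

\begin{corollary}\label{cor:obs}
Let $E$ be a monotone $\sigma$-complete effect algebra.
\begin{enumerate}
\item[(a)] $E$ is the image of a Dynkin system of sets under an $\EA_{\aleph_1}$-morphism that has a section in $\BPos$.
\item[(b)] For every spectral resolution $(a_t)$ in $E$, there is a unique observable $x$ such that $x((-\infty,t))=a_t$ for all $t\in\mathbb R$.
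\end{enumerate}
\end{corollary}
\begin{proof}
(a) Take $\epsilon_E$ and its section $\eta_E$, and use Theorem~\ref{thm:sigma}.

(b) Take $L\subseteq W$, $e$ and $\rho$ from Theorem~\ref{thm:dilation}. Since $e$ is normal, $(e(a_t))$ is a spectral resolution in $W$. The statement is classical for Boolean $\sigma$-algebras (see \cite[Theorem 3.6]{DvuKuk}), so there is an observable
$y$ with values in $W$ such that $y((-\infty,t))=e(a_t)$. By Lemma~\ref{lem:dynkin}(b), the half-lines generate the Borel sets as a Dynkin system, so $y$ takes its values in $L$. Put $x=\rho\circ y$. Uniqueness follows from Lemma~\ref{lem:dynkin}(a).
\end{proof}

\subsection{Beyond the $\sigma$-complete case}

Finally, we show that Theorem~\ref{thm:sigma} does not extend to larger cardinals, and that Theorem~\ref{thm:main} does not extend to $\kappa=\infty$. Both failures come from known phenomena in Boolean algebras.
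We use the construction from Solovay's proof \cite{Sol} of the theorem of Gaifman and Hales that there is no free complete Boolean algebra on countably many generators.

\begin{theorem}\label{thm:limits}
Let $P$ be the chain $\mathbb Q\cap[0,1]$.
\begin{enumerate}
\item[(a)] If $\kappa>\aleph_1$ is a regular cardinal, then $K_\kappa(P)$ is not isomorphic to a Dynkin system (in the sense of $\kappa$) in a power set algebra.
\item[(b)] There is no free object over $P$ in $\EA_\infty$ or in $\OMP_\infty$. Hence the forgetful functors from these categories to $\BPos$ have no left adjoints.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\kappa$ be an uncountable regular cardinal. By Lemma~\ref{lem:dynkin}(b), $K_\kappa(P)=F_\kappa(P)$. The algebra $F_{\aleph_0}(P)$ is countable and atomless, so it is a free Boolean algebra on countably many generators.
Comparing universal properties, we see that $F_\kappa(P)$ is the free $\kappa$-complete Boolean algebra on generators $p_{mn}$, where $m,n\in\mathbb N$. For ordinals $\alpha<\kappa$, define recursively
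$$
t_{n,\alpha}=\bigwedge_{\beta<\alpha}\ \bigvee_{m\in\mathbb N}(p_{mn}\wedge t_{m,\beta}).
$$
These elements decrease as $\alpha$ increases.

For an infinite cardinal $\lambda<\kappa$, let $W_\lambda$ be the regular open algebra of the product space $\lambda^{\mathbb N}$, where $\lambda$ is discrete. Let $\phi:F_\kappa(P)\to W_\lambda$ be the normal homomorphism with
$\phi(p_{mn})=\{v:v(m)<v(n)\}$. For $\beta<\lambda$, the open set $\bigcup_m\{v:\beta\leq v(m)<v(n)\}$ is dense in the clopen set $\{v:v(n)>\beta\}$. By induction, it follows that
\begin{equation}\label{eq:rank}
\phi(t_{n,\alpha})=\{v:v(n)\geq\alpha\}\qquad(\alpha<\lambda).
\end{equation}

(a) Take $\lambda=\aleph_1$ and put
$$
z=\bigwedge_{\alpha<\omega_1}\ \bigvee_{n\in\mathbb N}(t_{n,\alpha}\setminus t_{n,\alpha+1}).
$$
For each $\alpha<\omega_1$, the sequences that take the value $\alpha$ form a dense set. So $\phi(z)=1$ by \eqref{eq:rank}, and $z\neq0$. If $K_\kappa(P)$ were isomorphic to a Dynkin system of sets, a point of the set representing $z$ would give an
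$\EA_\kappa$-morphism $\psi:F_\kappa(P)\to\{0,1\}$ with $\psi(z)=1$. Such a map is a Boolean homomorphism and preserves small joins. For each $n$, at most one $\alpha$ satisfies $\psi(t_{n,\alpha}\setminus t_{n,\alpha+1})=1$.
Since $\omega_1$ is uncountable, $\psi(z)=0$, a contradiction.

(b) Suppose that $f:P\to A$ is universal for $\EA_\infty$ or for $\OMP_\infty$. Choose an infinite $\lambda>\card(A)$ and let $\kappa=\lambda^+$. As $W_\lambda$ belongs to both categories, there is a morphism $g:A\to W_\lambda$ with $g(f(p))=\phi(\hat p)$.
By Theorem~\ref{thm:main}(a), there is an $\EA_\kappa$-morphism $\bar f:K_\kappa(P)\to A$ with $\bar f(\hat p)=f(p)$. By Lemma~\ref{lem:dynkin}(a), $g\circ\bar f=\phi$. But the range of $\phi$ has at least $\lambda$ elements by \eqref{eq:rank}, contradicting the choice of $\lambda$.
\end{proof}

Although there is no monad for $\kappa=\infty$, Theorem~\ref{thm:dilation} still applies: every orthocomplete effect algebra is the image of an orthocomplete orthomodular poset under a normal morphism with a normal section in $\BPos$.

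\end{document}
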